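\documentclass[leqno]{article}

\usepackage{amsmath, amsthm, amssymb, enumitem}
\usepackage{hyperref}

\setenumerate{label={\rm(\arabic*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{examples}[equation]{Examples}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hecke}{\mathcal{H}}
\newcommand{\Proj}{\mathcal{P}_f}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\sr}{\mathrm{sr}}
\newcommand{\cusp}{\mathrm{cusp}}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\HP}{HP}
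\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Trace}{Trace}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\pind}{i}
\DeclareMathOperator{\pres}{r}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}
\title{Endoscopic transfer in the cyclic homology of reductive $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Langlands--Shelstad transfer compares the degree-zero Hochschild homology of the Hecke algebra of a reductive $p$-adic group with that of its endoscopic groups. We prove the transfer theorem, its converse and the fundamental lemma in all degrees. This gives an endoscopic description of the Hochschild and cyclic homology of the Hecke algebra, and of the complexified $K$-theory of the reduced $C^*$-algebra. We also show that transfer along an endoscopic $L$-embedding is induced by a linear combination of functors between categories of representations.
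\end{abstract}

\section{Introduction}

Invariant harmonic analysis on a reductive $p$-adic group $G$ is the study of one vector space: the cocentre $\HH_0(G)$ of the Hecke algebra $\Hecke(G)$, on which orbital integrals and characters are linear functionals. Endoscopy compares these spaces for different groups. By the work of Langlands and Shelstad \cite{LS}, Waldspurger \cite{W97,W06} and Ng\^o \cite{Ngo}, every element of $\HH_0(G)$ can be transferred to each endoscopic group $G'$. Arthur \cite{Arthur} has shown how $\HH_0(G)$ is recovered from these transfers.

The cocentre is only the first of the Hochschild homology groups $\HH_n(G)$ of $\Hecke(G)$. All of them are needed to compute cyclic homology, and hence the space $K_*(C_r^*G)\otimes\C$ of the Baum--Connes conjecture. Blanc and Brylinski \cite{BB} defined orbital integrals in every degree. For a strongly regular element $\gamma$ with centraliser $T$, these are maps
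\[ O_\gamma:\HH_n(G)\to \mathrm{H}_n(T,\C)=\ext^n\fa_T, \]
where $\fa_T$ is spanned by the rational cocharacters of $T$. Nistor \cite{Nistor} showed that they have germ expansions, and Crisp \cite{Crisp} related them to the Jacquet functors. More recently Solleveld \cite{Solleveld} computed $\HH_*(G)$ spectrally, and asked for a link between his description and Nistor's. Langlands functoriality has been studied in this setting in cases where the tempered dual is known explicitly, notably by Mendes and Plymen \cite{MP} for base change on $\GL_n$. Here we treat endoscopy for all reductive $p$-adic groups, without using a local Langlands correspondence.

Our main result is that transfer exists in all degrees (Theorem \ref{transfer_theorem}). In the simplest case, where $G'$ comes with an $L$-embedding, it says that for every $c\in\HH_n(G)$ there is a class $c'\in\HH_n(G')$ such that
\begin{equation}\label{intro_equation}
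\sum_{\delta'} O_{\delta'}(c')=\sum_\gamma \Delta(\delta,\gamma)\,O_\gamma(c)\qquad\text{in }\ext^n\fa_T.
\end{equation}
Here $\delta\in G'$ is strongly $G$-regular with centraliser $T$, the sums run over the conjugacy classes in $G'$ and $G$ that correspond to the stable class of $\delta$, and $\Delta$ is the usual transfer factor. Conversely, the transfers determine $c$, and a conjugation-equivariant function is the orbital integral of a Hochschild class as soon as all of its transfers are stable orbital integrals. We deduce formulas for $\HH_*(G)$ and $K_*(C_r^*G)\otimes\C$ in terms of stable objects on endoscopic groups (Corollary \ref{decomposition_corollary}). The existence of transfer extends to twisted endoscopy, and so covers cyclic base change and the transfer from twisted $\GL_N$ to classical groups (Theorem \ref{twisted_theorem}).

The main step is to determine which functions are higher orbital integrals (Theorem \ref{image_theorem}). An equivariant function $\omega(\gamma)\in\ext^n\fa_T$ is one if and only if, for every Levi subgroup $M$, the projection of $\omega|_M$ to $\ext^n\fa_M$ is an ordinary vector-valued orbital integral on $M$. The analogous statement holds for stable orbital integrals.

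Functors between categories of representations induce maps on Hochschild and cyclic homology, and one may ask whether transfer arises in this way. Fargues and Scholze \cite{FS} deduce the existence of functors attached to $L$-homomorphisms from their categorical conjecture. We prove unconditionally that, on each Bernstein component, the class $c'$ in \eqref{intro_equation} can be obtained by applying to $c$ a fixed finite linear combination of functors (Theorem \ref{functor_theorem}). Moreover, any such combination that gives the transfer in degree zero gives it in all degrees (Corollary \ref{unique_corollary}). A consequence is the fundamental lemma for the Hochschild homology of spherical Hecke algebras (Corollary \ref{FL_corollary}).

The degree-zero theory is an input to our arguments, and we give no new proof of it. The injectivity of the higher orbital integrals is deduced from Solleveld's theorem. We use complex coefficients throughout, so we obtain no information about torsion in $K$-theory. The functors that we construct depend on choices.

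\section{Functors and higher orbital integrals}\label{orbital_section}

Let $F$ be a finite extension of $\Q_p$. We use the same letter for a connected reductive $F$-group and for its group of $F$-points. The Hecke algebra $\Hecke(G)$ consists of the locally constant, compactly supported complex measures on $G$; we write these as functions by choosing a Haar measure. We put $\HH_*(G)=\HH_*(\Hecke(G))$, and similarly for $\HC_*$ and $\HP_*$. See \cite{Loday} for these groups and for the operators $b$ and $B$.

For a reductive group $M$, let $A_M$ be the split component of its centre, and let $\fa_M=\Hom(X^*(M)_F,\C)$. Define $H_M:M\to\fa_M$ by $\langle H_M(m),\chi\rangle=\val\chi(m)$, and let $\Lambda_M$ be its image. A \emph{lattice} in $\fa_M$ will mean a subgroup commensurable with $\Lambda_M$. Evaluating the cocharacters of $A_M$ at a fixed uniformiser gives a central subgroup $Z_M\subset M$, which $H_M$ maps isomorphically onto a lattice. If $L\subset M$ is a Levi subgroup or a maximal torus, there is a projection $\pr_M:\fa_L\to\fa_M$ with $\pr_MH_L=H_M$. The inclusion $A_M\subset A_L$ gives a section $\fa_M\subset\fa_L$, and $H_L=H_M$ on $A_M$.

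The algebra $\Hecke(M)$ is graded by $\Lambda_M$: the component $f_\lambda$ is the restriction of $f$ to $H_M^{-1}(\lambda)$. For $f_i$ homogeneous of degree $\lambda_i$, put
\[ \kappa_M(f_0\otimes\cdots\otimes f_n)=\tfrac{1}{n!}\,[f_0\cdots f_n]\otimes\lambda_1\wedge\cdots\wedge\lambda_n\ \in\ \HH_0(M)\otimes\ext^n\fa_M. \]
Expanding the definitions of $b$ and $B$ gives
\begin{equation}\label{kappa_equation}
\kappa_M\, b=0,\qquad \kappa_M\, B=H_M\wedge\kappa_M.
\end{equation}
For a lattice $\Lambda\subset\fa_M$, the same formula is the Hochschild--Kostant--Rosenberg isomorphism
\[ \Omega^*(\Lambda):=\HH_*(\C[\Lambda])\cong\C[\Lambda]\otimes\ext^*\fa_M. \]

\subsection*{Maps induced by functors}

For an algebra $A$ with local units, let $\Proj(A)$ be the category of finitely generated projective nondegenerate $A$-modules. Every $\C$-linear functor $\Proj(A)\to\Proj(A')$ induces maps on Hochschild and cyclic homology, compatibly with composition (\cite{McCarthy}, \cite[Proposition 2.7]{Crisp}). If $A$ is unital, the functor is described by a homomorphism from $A$ to a matrix algebra over $A'$, and the induced map is this homomorphism followed by the generalised trace.

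\begin{definition}
A map $\HH_*(A)\to\HH_*(A')$ is \emph{algebraic} if it is a finite $\C$-linear combination of maps induced by $\C$-linear functors $\Proj(A)\to\Proj(A')$.
\end{definition}

\begin{examples}\label{functor_examples}
\leavevmode
\begin{enumerate}
\item Homomorphisms of algebras induce algebraic maps. So do the idempotents in the Bernstein centre.

\item For a parabolic subgroup $P=MN$ of $G$, normalised parabolic induction and Jacquet restriction give algebraic maps $\pind_P:\HH_*(M)\to\HH_*(G)$ and $\pres_P:\HH_*(G)\to\HH_*(M)$. They satisfy the geometric lemma \cite[Examples 2.4]{Crisp}. Choose a compact open subgroup $K$ with $G=PK$, and Haar measures with $d(muk)=dm\,du\,dk$. Let $\delta_P(m)=|\det\Ad(m)|_{\mathfrak n}|$. By \cite[Proposition 3.7]{Crisp}, $\pres_P$ is induced by Nistor's map of precyclic modules
\begin{multline*}
\Phi_P(f)(m_0,\ldots,m_n)=\delta_P(m_0\cdots m_n)^{1/2}\\
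\times\int_{K^{n+1}}\int_{N^{n+1}} f(k_n^{-1}m_0u_0k_0,\,k_0^{-1}m_1u_1k_1,\ldots,k_{n-1}^{-1}m_nu_nk_n)\,du\,dk.
\end{multline*}

\item For a finite-length representation $\pi$ of $M$, define
\[ \Theta_\pi:\HH_0(M)\to\C[\Lambda_M],\qquad \Theta_\pi(f)=\sum_\lambda \Trace\pi(f_\lambda)\,[\lambda]. \]
The homomorphism $f\mapsto\sum_\lambda\pi(f_\lambda)\otimes[\lambda]$, followed by the generalised trace, induces the algebraic map
\[ \ch_\pi=(\Theta_\pi\otimes1)\kappa_M:\HH_*(M)\to\Omega^*(\Lambda_M). \]
This is the character of the family of unramified twists of $\pi$. By Frobenius reciprocity, $\ch_\pi\pres_P$ is the character of the induced family of representations of $G$ \cite[Section 3]{Crisp}. We extend $\Theta_\pi$ and $\ch_\pi$ linearly to \emph{virtual characters}, meaning finite $\C$-linear combinations of irreducible characters.
\end{enumerate}
\end{examples}

\subsection*{Higher orbital integrals}

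Let $G_\sr$ be the set of strongly regular semisimple elements of $G$. For $\gamma\in G_\sr$, let $T=T_\gamma$ be its centraliser and $D^G(\gamma)$ its Weyl discriminant. The \emph{rank} of $\gamma$ is $\dim\fa_T$. We say that $\gamma$ is \emph{elliptic} in a Levi subgroup $M\ni\gamma$ if $A_T=A_M$. Every $\gamma$ is elliptic in the centraliser $M_\gamma$ of $A_T$. Haar measures on maximal tori are chosen to correspond under stable conjugation.

We shall use an explicit form of the integrals of \cite{BB}. Similar formulas for real groups appear in \cite{ST}. Choose a locally constant function $h:G\to\fa_T$ with $h(tx)=H_T(t)+h(x)$ for $t\in T$. (It can be defined separately on each double coset $TxK$.) Put
\[ v(a_0,\ldots,a_n)=\tfrac{1}{n!}(a_1-a_0)\wedge\cdots\wedge(a_n-a_{n-1}). \]
For $f\in\Hecke(G)^{\otimes(n+1)}=C_c^\infty(G^{n+1})$ define
\begin{multline}\label{orbital_equation}
O_\gamma(f)=O^G_\gamma(f)=|D^G(\gamma)|^{1/2}\int_{T\backslash G^{n+1}} f(x_n^{-1}\gamma x_0,\,x_0^{-1}x_1,\ldots,x_{n-1}^{-1}x_n)\\
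\times v(h(x_0),\ldots,h(x_n))\,dx.
\end{multline}
The product of the arguments of $f$ is $x_n^{-1}\gamma x_n$. Since the class of $\gamma$ is closed, the integrand has compact support.

\begin{lemma}\label{cocycle_lemma}
Formula \eqref{orbital_equation} defines a map $O_\gamma:\HH_n(G)\to\ext^n\fa_T$, independent of $h$. One has $O_{g\gamma g^{-1}}=\Ad(g)O_\gamma$.
\end{lemma}

\begin{proof}
Let $O^w$ denote the integral with $v\circ h$ replaced by any locally constant, $T$-invariant function $w$ on $G^{n+1}$. The $i$th Hochschild face map corresponds to omitting the variable $x_i$. Hence $O^w(bf)=O^{\partial w}(f)$, where $\partial w=\sum_i(-1)^iw(x_0,\ldots,\widehat{x_i},\ldots,x_{n+1})$. Since $\partial v=0$, the map $O_\gamma$ vanishes on boundaries. If $h'$ is a second choice, then $v\circ h'-v\circ h=\partial w$ for the $T$-invariant function
\[ w=\sum_{i=0}^{n-1}(-1)^i\,v(h(x_0),\ldots,h(x_i),h'(x_i),\ldots,h'(x_{n-1})). \]
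So the two integrals agree on cycles. The last assertion follows by substituting $gx_i$ for $x_i$.
\end{proof}

For $n=0$ we recover the usual normalised orbital integrals. The map $O$ is then an isomorphism from $\HH_0(G)$ onto a space $I(G)$ of locally constant class functions on $G_\sr$ \cite[Theorem 0]{Kazhdan}, and we identify the two. Part (2) of the next proposition extends a computation made in \cite[Proposition 3.14]{Crisp} for classes with regular support.

\begin{proposition}\label{descent_proposition}
Let $P=MN$ be a parabolic subgroup of $G$, let $\gamma\in M\cap G_\sr$, and let $c\in\HH_n(G)$. Then:
\begin{enumerate}
\item $\pr_MO^G_\gamma(c)=(O^M_\gamma\otimes1)\,\kappa_M\pres_P(c)$.
\item $O^G_\gamma(c)=O^M_\gamma(\pres_Pc)$.
\item $O_\gamma(Bc)=H_T(\gamma)\wedge O_\gamma(c)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By the proof of Lemma \ref{cocycle_lemma}, we may compute $\pr_MO_\gamma$ on cycles using the function $muk\mapsto H_M(m)$ in place of $\pr_M\circ\, h$. Write $x_i=y_i\nu_ik_i$, with $y_i\in M$, $\nu_i\in N$ and $k_i\in K$. Put $m_0=y_n^{-1}\gamma y_0$, and $m_i=y_{i-1}^{-1}y_i$ for $i\geq1$. The weight in \eqref{orbital_equation} becomes $\frac1{n!}H_M(m_1)\wedge\cdots\wedge H_M(m_n)$. With indices taken modulo $n+1$, the $i$th argument of $f$ becomes
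\[ k_{i-1}^{-1}m_iu_ik_i,\qquad\text{where } u_i=m_i^{-1}\nu_{i-1}^{-1}m_i\nu_i. \]

We change variables from $(\nu_i)$ to $(u_i)$. For fixed $\nu_n$, the map $(\nu_0,\ldots,\nu_{n-1})\mapsto(u_0,\ldots,u_{n-1})$ is a succession of translations, so it preserves measure. Let $m=m_0\cdots m_n=y_n^{-1}\gamma y_n$. Then $m_0u_0\cdots m_nu_n=\nu_n^{-1}m\nu_n$. For fixed $u_0,\ldots,u_{n-1}$, therefore, $u_n$ is a fixed left translate of $m^{-1}\nu_n^{-1}m\nu_n$. By \cite[Lemma 22]{HC}, the map $\nu\mapsto m^{-1}\nu^{-1}m\nu$ is a bijection of $N$, with constant Jacobian
\[ \bigl|\det(1-\Ad(m^{-1}))|_{\mathfrak n}\bigr|=|D^G(\gamma)|^{1/2}\,|D^M(\gamma)|^{-1/2}\,\delta_P(m)^{-1/2}. \]
The integral is thus equal to
\[ |D^M(\gamma)|^{1/2}\int_{T\backslash M^{n+1}}\Phi_P(f)(m_0,\ldots,m_n)\,\tfrac1{n!}H_M(m_1)\wedge\cdots\wedge H_M(m_n)\,dy. \]
Integration over $y_0,\ldots,y_{n-1}$ gives the convolution in the definition of $\kappa_M$, and integration over $y_n\in T\backslash M$ gives $O_\gamma^M$.

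(2) Apply (1) to the Levi subgroup $M_\gamma$, first in $G$ and then in $M$. The projection $\pr_{M_\gamma}$ is the identity, so the claim follows from the transitivity of Jacquet restriction.

(3) Apply (1) to $M_\gamma$, and use \eqref{kappa_equation} and the fact that $\pres_P$ commutes with $B$.
\end{proof}

Solleveld has proved that the characters $\ch_\pi\pres_P$, as $P$ and $\pi$ vary, have no common kernel on $\HH_*(G)$. (See \cite[Theorem C]{Solleveld}; the virtual families appearing there are linear combinations of induced families.) We shall use this in the following form.

\begin{corollary}\label{injective_corollary}
If $O_\gamma(c)=0$ for all $\gamma$ in a dense subset of $G_\sr$, then $c=0$.
\end{corollary}

\begin{proof}
Proposition \ref{descent_proposition}(1), applied to $M_\gamma$, shows that $O_\gamma(c)$ is locally constant on each $T\cap G_\sr$. So it vanishes identically. The same proposition gives $\kappa_M\pres_P(c)=0$ for every $P=MN$, and hence $\ch_\pi\pres_P(c)=0$ for every $\pi$.
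\end{proof}

\section{The image of the higher orbital integrals}\label{image_section}

A \emph{form} of degree $n$ on $G$ is a conjugation-equivariant function $\omega$ on $G_\sr$ with $\omega(\gamma)\in\ext^n\fa_{T_\gamma}$. It has \emph{rank at most $r$} if it vanishes on elements of rank greater than $r$. If $\gamma$ and $\gamma'$ are stably conjugate, then conjugation gives a canonical $F$-isomorphism $T_\gamma\to T_{\gamma'}$, by which we identify $\fa_{T_\gamma}$ with $\fa_{T_{\gamma'}}$. A form is \emph{stable} if it is constant on stable classes. For $G$ quasi-split and $c\in\HH_n(G)$, define a stable form by
\[ S_\gamma(c)=\sum_{\gamma'}O_{\gamma'}(c), \]
the sum running over the conjugacy classes in the stable class of $\gamma$. Let $SI(G)=S(\HH_0(G))$. Let $I_\cusp(G)\subset I(G)$ and $SI_\cusp(G)\subset SI(G)$ be the subspaces of functions that vanish off the elliptic set.

We need two known facts. First, if $M$ is a Levi subgroup and $\gamma\in M\cap G_\sr$, then the $M$-classes in the stable class of $\gamma$ in $M$ correspond bijectively to the $G$-classes in its stable class in $G$. This holds because $H^1(F,M)\to H^1(F,G)$ is injective. Second, for quasi-split $G$ the map $I_\cusp(G)\to SI_\cusp(G)$ is surjective \cite[Proposition I.4.11]{MW}.

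\begin{definition}\label{forms_definition}
Let $I^n(G)$ be the space of forms $\omega$ of degree $n$ such that, for every Levi subgroup $M$, the function $\pr_M\omega$ on $M\cap G_\sr$ is the restriction of an element
\[ \omega_M\in I(M)\otimes\ext^n\fa_M. \]
For $G$ quasi-split, define $SI^n(G)$ in the same way, using stable forms and the spaces $SI(M)$.
\end{definition}

The element $\omega_M$ is unique, by continuity. For the same reason, a form that is given only on a nonempty Zariski-open invariant subset, and satisfies the condition there, extends uniquely to an element of $I^n(G)$ or $SI^n(G)$: put $\omega(\gamma)=\omega_{M_\gamma}(\gamma)$. We make this extension without comment. Write $W(M)=N_G(M)/M$.

\begin{theorem}\label{image_theorem}
Let $G$ be a reductive $p$-adic group.
\begin{enumerate}
\item The map $O$ is an isomorphism $\HH_n(G)\to I^n(G)$.
\item If $G$ is quasi-split, then $S$ maps $\HH_n(G)$ onto $SI^n(G)$.
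\item The maps $\omega\mapsto\omega_M$ identify the associated graded space of $I^n(G)$, filtered by rank, with
\[ \bigoplus_M\bigl(I_\cusp(M)\otimes\ext^n\fa_M\bigr)^{W(M)}, \]
where $M$ runs over the conjugacy classes of Levi subgroups.
\end{enumerate}
\end{theorem}

The induction on rank in the proof is modelled on the degree-zero arguments of \cite{BDK} and \cite{Arthur}. To carry it out we must construct higher homology classes with prescribed orbital integrals. With Section \ref{functor_section} in mind, we do so by means of algebraic maps. Let $M_{cz}$ be the set of elements of $M$ that are compact modulo $Z_M$. It is open, closed and conjugation-invariant, and it contains the elliptic elements. The group $Z_M$ acts on $I(M)$ by translation.

\begin{lemma}\label{torus_lemma}
Let $\varphi\in I_\cusp(M)$ be homogeneous of degree $\mu$, and let $\Lambda\supset\Lambda_M$ be a lattice. There is an algebraic map $j_\varphi:\Omega^*(\Lambda)\to\HH_*(M)$ such that, for all $\gamma\in M_\sr$,
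\[ O_\gamma\, j_\varphi([\lambda]\otimes\xi)=\begin{cases}(z\varphi)(\gamma)\,\xi&\text{if }\lambda=\mu+H_M(z)\text{ with }z\in Z_M,\\ 0&\text{if }\lambda\notin\mu+H_M(Z_M).\end{cases} \]
\end{lemma}

\begin{proof}
Write $Z=Z_M$. We may represent $\varphi$ by a function supported in $M_{cz}\cap H_M^{-1}(\mu)$. The set $M_{cz}$ is a union of open subgroups that are compact modulo $Z$, and each of these has arbitrarily small compact open normal subgroups. So our function is a linear combination of functions $ke_J$, where $k\in M_{cz}$ has degree $\mu$, the compact open subgroup $J$ is normalised by $k$, and $e_J$ is its averaging idempotent. It suffices to construct $j_\varphi$ for $\varphi=[ke_J]$. (Cuspidality plays no further part.)

Let $U=\langle k\rangle ZJ$. The group $\Gamma=U/J$ is abelian, and contains $Z$ with finite index. Let $\Gamma_0$ and $\Lambda_0$ be the kernel and image of $H_M$ on $\Gamma$; the former is finite and the latter is a lattice. Each character $\theta$ of $\Gamma/Z$ gives an algebra homomorphism
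\[ j_\theta:\C[\Lambda_0]\to\Hecke(M),\qquad j_\theta[\lambda]=\frac1{|\Gamma_0|}\sum_{a\in\Gamma,\ H_M(a)=\lambda}\theta(a)\,ae_J. \]

To compute $O_\gamma j_\theta$, define $h$ on each double coset $TxU$ by $h(txa)=H_T(t)+H_M(a)$. This is well defined: $T\cap xUx^{-1}$ is compact modulo $Z$, so $H_T$ and $H_M$ agree on it. For the chain $j_\theta[\lambda_0]\otimes\cdots\otimes j_\theta[\lambda_n]$, the weight in \eqref{orbital_equation} is then the constant $\frac1{n!}\lambda_1\wedge\cdots\wedge\lambda_n$. Hence
\[ O_\gamma\, j_\theta([\lambda]\otimes\xi)=O_\gamma(j_\theta[\lambda])\,\xi. \]
By orthogonality of characters, the combination $|\Gamma_0|\,|\Gamma/Z|^{-1}\sum_\theta\theta(k)^{-1}j_\theta$ sends $[\lambda]$ to $zke_J$ if $\lambda=\mu+H_M(z)$, and to zero otherwise. So it has the required property on $\Omega^*(\Lambda_0)$.

It remains to see that the projection $\Omega^*(\Lambda)\to\Omega^*(\Lambda_0)$, which kills $[\lambda]\otimes\xi$ for $\lambda\notin\Lambda_0$, is algebraic. The characters of $\Lambda/\Lambda_0$ act by automorphisms of $\C[\Lambda]$, and their average projects $\Omega^*(\Lambda)$ onto the image of $\Omega^*(\Lambda_0)$. Extension followed by restriction of scalars is a sum of $[\Lambda:\Lambda_0]$ copies of the identity functor of $\Proj(\C[\Lambda_0])$. So we obtain the projection by averaging, restricting scalars, and dividing by $[\Lambda:\Lambda_0]$.
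\end{proof}

\begin{lemma}\label{induction_lemma}
Let $P=MN$ be a parabolic subgroup of $G$. Let $c\in\HH_n(M)$ be such that $O(c)$ vanishes off the elliptic set of $M$, and let $\gamma\in G_\sr$ have rank at least $\dim\fa_M$. If $\gamma$ is elliptic in $M$, then
\[ O^G_\gamma(\pind_Pc)=\sum_{w\in W(M)}O^M_\gamma(\Ad_wc). \]
If $\gamma$ is not conjugate to an elliptic element of $M$, then $O^G_\gamma(\pind_Pc)=0$. When $G$ is quasi-split, the same holds with $S$ in place of $O$.
\end{lemma}

\begin{proof}
By Proposition \ref{descent_proposition}(2) and Corollary \ref{injective_corollary}, every proper Jacquet restriction of $c$ is zero. Let $Q$ be a parabolic subgroup with Levi factor $L=M_\gamma$, so that $O^G_\gamma(\pind_Pc)=O^L_\gamma(\pres_Q\pind_Pc)$. The geometric lemma expresses $\pres_Q\pind_P$ as a sum indexed by $w\in Q\backslash G/P$, whose terms factor through Jacquet restriction from $M$ to $M\cap w^{-1}Lw$. A term therefore vanishes on $c$ unless $wMw^{-1}\subset L$. As $\dim\fa_L\geq\dim\fa_M$, this inclusion must be an equality. If $L$ is not conjugate to $M$ there are no such terms, and if $L=M$ they are the maps $\Ad_w$ for $w\in W(M)$. The stable version follows by summing over a stable class, whose conjugacy classes are represented by those in a single stable class of $L$.
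\end{proof}

\begin{proof}[Proof of Theorem \ref{image_theorem}]
Proposition \ref{descent_proposition}(1) shows that $O(c)\in I^n(G)$, with
\begin{equation}\label{omega_M_equation}
O(c)_M=\kappa_M\pres_P(c).
\end{equation}
Summing over stable classes shows that $S(c)\in SI^n(G)$. The map $O$ is injective by Corollary \ref{injective_corollary}.

Let $\omega\in I^n(G)$ have rank at most $r$, and let $M$ run over the classes of Levi subgroups with $\dim\fa_M=r$. Non-elliptic elements of $M$ have rank greater than $r$, so $\omega_M$ lies in $I_\cusp(M)\otimes\ext^n\fa_M$. It is $W(M)$-invariant, and it agrees with $\omega$ on the elliptic elements of $M$. In particular, the $\omega_M$ all vanish if and only if $\omega$ has rank at most $r-1$.

Conversely, suppose we are given $W(M)$-invariant elements $\psi_M\in I_\cusp(M)\otimes\ext^n\fa_M$. Writing each as a sum of terms $\varphi\otimes\xi$ with $\varphi$ homogeneous, we obtain from Lemma \ref{torus_lemma} classes $c_M\in\HH_n(M)$ with $O(c_M)=\psi_M$. Choose a parabolic subgroup $P$ for each $M$, and put
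\begin{equation}\label{lift_equation}
c=\sum_M|W(M)|^{-1}\pind_P(c_M).
\end{equation}
By Lemma \ref{induction_lemma}, $O(c)$ has rank at most $r$ and $O(c)_M=\psi_M$. This proves (3). Taking $\psi_M=\omega_M$, we find that $\omega-O(c)$ has rank at most $r-1$, and (1) follows by induction.

For (2), let $\omega\in SI^n(G)$ have rank at most $r$. Now $\omega_M\in SI_\cusp(M)\otimes\ext^n\fa_M$. Lift it to $I_\cusp(M)\otimes\ext^n\fa_M$, and construct $c_M$ from the lift as before. Then $S(c_M)=\omega_M$ is $W(M)$-invariant. By Lemma \ref{induction_lemma}, the class \eqref{lift_equation} is such that $\omega-S(c)$ has rank at most $r-1$, and we again conclude by induction.
\end{proof}

The proof also shows:

\begin{corollary}\label{span_corollary}
The space $\HH_*(G)$ is spanned by the images of algebraic maps $\Omega^*(\Lambda)\to\HH_*(G)$.\hfill\qed
\end{corollary}

\subsection*{Cyclic homology and $K$-theory}

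Define $B\omega(\gamma)=H_{T_\gamma}(\gamma)\wedge\omega(\gamma)$. Let $I^*(G)_c$ be the subspace of forms supported on compact elements. It is the image of the compact-restriction operator $1_{G_c}$ of \cite{BB,Crisp}, since by \eqref{orbital_equation} that operator multiplies $O_\gamma$ by $1_{G_c}(\gamma)$.

\begin{corollary}\label{cyclic_corollary}
The mixed complex of $\Hecke(G)$ is quasi-isomorphic to $(I^*(G),0,B)$. Consequently
\[ \HC_n(G)\cong I^n(G)/BI^{n-1}(G)\ \oplus\ \bigoplus_{k\geq1}I^{n-2k}(G)_c, \]
\[ K_j(C_r^*G)\otimes\C\cong\HP_j(G)\cong\bigoplus_{n\equiv j\bmod 2}I^n(G)_c. \]
\end{corollary}

\begin{proof}
Let $D=\bigoplus_P I(M)\otimes\ext^*\fa_M$, the sum being over the standard parabolic subgroups, with $b=0$ and $B=H_M\wedge{}$. By \eqref{kappa_equation}, the maps $\kappa_M\Phi_P$ give a morphism from the mixed complex of $\Hecke(G)$ to $D$. On Hochschild homology it is the inclusion $\omega\mapsto(\omega_M)$ of $I^*(G)$ in $D$.

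The $B$-cohomology of $I^*(G)$ is $I^*(G)_c$, by the results of \cite{HN,Schneider}; see \cite[Lemma 3.2]{Crisp}. It injects into the $B$-cohomology of $D$, because $H_M$ vanishes on compact elements. An inclusion of complexes of vector spaces that is injective on cohomology has a left inverse. Composing with one gives the required quasi-isomorphism. For the comparison of $K$-theory with $\HP_*$, see \cite[Theorems F and G]{Solleveld}.
\end{proof}

\section{Endoscopic transfer}\label{transfer_section}

Our reference for endoscopy is \cite[Chapter I]{MW}. An endoscopic datum $\bG'$ for $G$ determines a quasi-split group $G'$. We fix auxiliary data: a central extension $C_1\to G_1'\to G'$ by an induced torus, a unitary character $\eta$ of $C_1$, and a unitary transfer factor $\Delta(\delta,\gamma)$. The factor is defined for strongly $G$-regular $\delta\in G'_1$ and for $\gamma\in G_\sr$, and it satisfies $\Delta(z\delta,\gamma)=\eta(z)^{-1}\Delta(\delta,\gamma)$ for $z\in C_1$. It omits the term $\Delta_{IV}$, since our orbital integrals are normalised. If $\bG'$ is given by an $L$-embedding ${}^LG'\to{}^LG$, we take $G'_1=G'$. Such an embedding always exists when the derived group of $G$ is simply connected \cite{Langlands}.

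For $\delta\in G'_1$, let $T_\delta$ be the centraliser of its image in $G'$. The factor $\Delta(\delta,\gamma)$ vanishes unless $\delta$ and $\gamma$ are \emph{related}. In that case there is a canonical $F$-isomorphism $T_\delta\to T_\gamma$ taking the image of $\delta$ to $\gamma$. We use it to match Haar measures and to identify $\fa_{T_\delta}$ with $\fa_{T_\gamma}$. The preimage of $T_\delta$ in $G'_1$ is given the product of the measures on $C_1$ and $T_\delta$. For any form $\omega$ on $G$ we may now define
\[ \omega^{\bG'}(\delta)=\sum_\gamma\Delta(\delta,\gamma)\,\omega(\gamma)\ \in\ \ext^n\fa_{T_\delta}, \]
summing over conjugacy classes.

For a Levi subgroup $M'\subset G'$ with preimage $M'_1$, let $SI(\bM')$ be the space of stable orbital integrals of locally constant functions on $M'_1$ that transform under $C_1$ by $\eta^{-1}$ and have compact support modulo $C_1$. Let $SI^n(\bG')$ be the space of stably invariant functions $\omega(\delta)\in\ext^n\fa_{T_\delta}$ such that $\pr_{M'}\omega$ lies in $SI(\bM')\otimes\ext^n\fa_{M'}$ for every $M'$. For $c\in\HH_n(G'_1)$ put
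\[ S^\eta_\delta(c)=\int_{C_1}\eta(z)\,q\,S_{z\delta}(c)\,dz, \]
where $q$ is the projection onto $\ext^n\fa_{T_\delta}$. When $G'_1=G'$, these are just $SI^n(G')$ and $S$.

\begin{lemma}\label{z_lemma}
The map $S^\eta$ sends $\HH_n(G'_1)$ onto $SI^n(\bG')$.
\end{lemma}

\begin{proof}
The image lies in $SI^n(\bG')$ by \eqref{omega_M_equation}. Choose a rational retraction $\rho:\fa_{G'_1}\to\fa_{C_1}$. The lattice $\rho(\Lambda_{G'_1})$ contains $\Lambda_{C_1}$ with finite index. Let $u$ be the pull-back to $G'_1$ of the characteristic function of a set of coset representatives, scaled so that $\int_{C_1}u(z\delta)\,dz=1$. For a Levi subgroup or maximal torus $L\subset G'$ with preimage $L_1$, let $\iota:\fa_L\to\fa_{L_1}$ be the section whose image is the kernel of $\rho\pr_{G'_1}$. These sections commute with the projections $\pr$. So for $\omega\in SI^n(\bG')$ the form $u\cdot\iota\omega$ lies in $SI^n(G'_1)$. By Theorem \ref{image_theorem}(2) it equals $S(c)$ for some $c$, and then $S^\eta(c)=\omega$.
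\end{proof}

\subsection*{Degree zero}

We shall use the following known results.

\begin{enumerate}[label={\rm(E\arabic*)}]
\item \emph{Transfer} \cite{W97,W06,Ngo}. If $\varphi\in I(G)$, then $\varphi^{\bG'}\in SI(\bG')$.

\item \emph{Descent} \cite[I.3]{MW}. Call a Levi subgroup $M'\subset G'$ \emph{relevant} if some element of $M'_1$ is related to an element of $G$. In that case $M'$ belongs to an elliptic endoscopic datum $\bM'$ for a Levi subgroup $M\subset G$. For strongly $G$-regular $\delta\in M'_1$, the $M$-classes related to $\delta$ correspond bijectively to the $G$-classes related to $\delta$, and $\Delta$ restricts to a transfer factor for $\bM'$. One has $A_M=A_{M'}$, and the identifications $\fa_{T_\delta}=\fa_{T_\gamma}$ commute with the projections to $\fa_{M'}=\fa_M$. Every elliptic datum for a Levi subgroup of $G$ arises in this way from an elliptic datum for $G$.

\item \emph{The image of transfer} (\cite{Arthur}, \cite[Proposition I.4.11]{MW}). Let $\bG'$ run over the elliptic data. Transfer identifies $I(G)$ with the space of families in $\bigoplus SI(\bG')$ that are invariant under the groups $\Aut(\bG')$, vanish on irrelevant Levi subgroups, and agree on common data $\bM'$. It identifies $I_\cusp(G)$ with $\bigoplus SI_\cusp(\bG')^{\Aut(\bG')}$.
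\end{enumerate}

The three conditions in (E3) express identities between transfer factors. They hold for the transfers of an arbitrary class function $\varphi$ defined on a nonempty Zariski-open invariant subset of $G_\sr$, and they extend by continuity. Moreover $\varphi$ is determined by its transfers, by Fourier inversion on each stable class \cite[Section 2]{Arthur}. So (E3) has the following consequence: \emph{if all the $\varphi^{\bG'}$ extend to elements of $SI(\bG')$, then $\varphi$ extends to an element of $I(G)$.}

\subsection*{All degrees}

\begin{theorem}\label{transfer_theorem}
Let $G$ be a reductive $p$-adic group, and let $n\geq0$.
\begin{enumerate}
\item For every endoscopic datum $\bG'$ and every $c\in\HH_n(G)$, there is a class $c'\in\HH_n(G'_1)$ such that
\[ S^\eta_\delta(c')=\sum_\gamma\Delta(\delta,\gamma)\,O_\gamma(c) \]
for all strongly $G$-regular $\delta\in G'_1$.
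\item If $O(c)^{\bG'}=0$ for all elliptic $\bG'$, then $c=0$.
\item Let $\omega$ be any form of degree $n$ on $G$. If $\omega^{\bG'}\in S^\eta(\HH_n(G'_1))$ for all elliptic $\bG'$, then $\omega=O(c)$ for a unique $c\in\HH_n(G)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\omega$ be a form on $G$, and $M'$ a Levi subgroup of $G'$. If $M'$ is irrelevant, then $\omega^{\bG'}$ vanishes on $M'_1$. Otherwise (E2) gives
\begin{equation}\label{commute_equation}
\pr_{M'}\bigl(\omega^{\bG'}\bigr)=(\pr_M\omega)^{\bM'}
\end{equation}
on the strongly $G$-regular elements of $M'_1$. On the right, $\pr_M\omega$ is a class function with values in the fixed vector space $\ext^n\fa_M$, and it is transferred coefficient by coefficient.

(1) For $\omega=O(c)$, the right-hand side of \eqref{commute_equation} lies in $SI(\bM')\otimes\ext^n\fa_{M'}$, by \eqref{omega_M_equation} and (E1) for $M$. So $\omega^{\bG'}\in SI^n(\bG')$, and Lemma \ref{z_lemma} provides $c'$.

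(3) Let $M$ be a Levi subgroup of $G$. By \eqref{commute_equation} and the last assertion of (E2), the transfer of $\pr_M\omega$ to each elliptic datum $\bM'$ lies in $SI(\bM')\otimes\ext^n\fa_M$. By the consequence of (E3) noted above, $\pr_M\omega$ extends to an element of $I(M)\otimes\ext^n\fa_M$. So $\omega\in I^n(G)$, and Theorem \ref{image_theorem}(1) applies.

(2) The same argument shows that $\pr_MO(c)=0$ for all $M$. Taking $M=M_\gamma$ gives $O_\gamma(c)=0$ for all $\gamma$, and so $c=0$.
\end{proof}

By Lemma \ref{z_lemma}, $SI^*(\bG')$ is the quotient of Hochschild homology that is detected by stable orbital integrals. We regard it as a mixed complex with $b=0$ and $B=H_{T_\delta}\wedge{}$, and we call its Hochschild, cyclic and periodic cyclic homology the \emph{stable} homology groups of $\bG'$. A subscript $c$ again indicates support on the elements whose image in $G'$ is compact.

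\begin{corollary}\label{decomposition_corollary}
\leavevmode
\begin{enumerate}
\item Transfer commutes with $B$ and with compact restriction. It identifies $I^*(G)$ with a direct summand of the mixed complex $\bigoplus SI^*(\bG')$, where $\bG'$ runs over the elliptic data. Thus $\HH_*(G)$, $\HC_*(G)$ and $\HP_*(G)$ embed in the sums of the corresponding stable groups.
\item Let $M$ run over the conjugacy classes of Levi subgroups of $G$, and $\bM'$ over the elliptic endoscopic data for $M$. There are isomorphisms
\begin{align*}
\HH_n(G)&\cong\bigoplus_M\Bigl(\bigoplus_{\bM'}SI_\cusp(\bM')^{\Aut(\bM')}\otimes\ext^n\fa_M\Bigr)^{W(M)},\\
K_j(C_r^*G)\otimes\C&\cong\bigoplus_M\ \bigoplus_{n\equiv j\bmod 2}\Bigl(\bigoplus_{\bM'}SI_\cusp(\bM')_c^{\Aut(\bM')}\otimes\ext^n\fa_M\Bigr)^{W(M)}.
\end{align*}
\end{enumerate}
\end{corollary}

\begin{proof}
Related elements have the same image under $H_T$, and they are compact exactly when that image is zero. This gives the first assertion. The total transfer is injective by Theorem \ref{transfer_theorem}(2). It is also injective on $B$-cohomology, since that of $I^*(G)$ is $I^*(G)_c$ and $B$-exact forms vanish on compact elements. So it is split. Part (2) follows from Theorem \ref{image_theorem}(3), (E3) and Corollary \ref{cyclic_corollary}, because compact restriction preserves the filtration by rank.
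\end{proof}

\begin{example}
Let $G=\Sp_4(F)$ and $M=\GL_1\times\SL_2$. The nontrivial element of $W(M)$ inverts $\GL_1$ and acts by $-1$ on $\fa_M$. So $M$ contributes to $\HH_1(G)$ the tensor product of $I_\cusp(\SL_2)$ with the space of functions $f\in C_c^\infty(F^\times)$ satisfying $f(t^{-1})=-f(t)$. Each quadratic extension of $F$ gives a nonzero subspace of $I_\cusp(\SL_2)$ with vanishing stable orbital integrals. Forms of degree one vanish on the elliptic elements of $G$, so these subspaces give nonzero classes in $\HH_1(G)$ that are killed by $S$. Taking $f$ to be supported on the units, we see that proper endoscopic groups are needed to account for $K_1(C_r^*G)\otimes\C$.
\end{example}

\subsection*{Twisted endoscopy}

Let $\widetilde G$ be a twisted space under $G$, as in \cite{MW}, with trivial twisting character. The space $\Hecke(\widetilde G)$ is a bimodule over $\Hecke(G)$, and we write $\HH_n(\widetilde G)$ for Hochschild homology with coefficients in this bimodule. For strongly regular $\gamma\in\widetilde G$, let $T$ be the identity component of its centraliser in $G$. Formula \eqref{orbital_equation} and the proof of Lemma \ref{cocycle_lemma} define $O_\gamma:\HH_n(\widetilde G)\to\ext^n\fa_T$.

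Let $\bG'$ be an endoscopic datum for $\widetilde G$ whose endoscopic space is the group $G'$ itself. This is the case for cyclic base change of a quasi-split group, and for the classical groups as endoscopic groups of twisted $\GL_N$. Related elements now have isogenous tori, which suffices to identify their spaces $\fa$. We absorb into $\Delta$ the constants and centraliser indices in the matching condition of \cite[I.2]{MW}.

\begin{theorem}\label{twisted_theorem}
Theorem \ref{transfer_theorem}(1) holds for every $c\in\HH_n(\widetilde G)$.
\end{theorem}

\begin{proof}
Let $\widetilde MN$ be a parabolic subspace, and let $\fa_{\widetilde M}$ be the space of coinvariants of $\widetilde M$ on $\fa_M$. The change of variables in the proof of Proposition \ref{descent_proposition}(1) uses $m_0$ and $m$ only through their actions on $N$. It therefore applies with $m_0\in\widetilde M$, and with $H_M$ replaced by its image in $\fa_{\widetilde M}$. It shows that the projection of $O(c)|_{\widetilde M}$ to $\ext^n\fa_{\widetilde M}$ is the orbital integral of an element of $\Hecke(\widetilde M)\otimes\ext^n\fa_{\widetilde M}$. Statements (E1) and (E2) hold for twisted spaces, with $\fa_{\widetilde M}$ in place of $\fa_M$ (\cite{W08,Ngo}, \cite[I.3]{MW}). So \eqref{commute_equation} gives $O(c)^{\bG'}\in SI^n(\bG')$, and Lemma \ref{z_lemma} applies.
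\end{proof}

\section{Transfer is induced by functors}\label{functor_section}

In this section $\bG'$ is given by an $L$-embedding, so that $G'_1=G'$. We write
\[ t:\HH_*(G)\to SI^*(G'),\qquad t(c)=O(c)^{\bG'}. \]
Let $A$ be a Bernstein component of the algebra $\Hecke(G)$. The spaces $\HH_*(A)$ are direct summands of $\HH_*(G)$, and their sum is the whole space.

\begin{theorem}\label{functor_theorem}
There is an algebraic map $\tau:\HH_*(A)\to\HH_*(G')$ such that $S\tau=t$ on $\HH_*(A)$.
\end{theorem}

The functors that make up $\tau$ extend to exact functors between the bounded derived categories of finitely generated representations. They also act on cyclic homology, compatibly with Connes' long exact sequence.

The proof uses two more results from degree zero.

\begin{enumerate}[label={\rm(E\arabic*)},start=4]
\item \emph{Spectral transfer} \cite[Theorems 6.1 and 6.2]{Arthur}. The stable tempered virtual characters of a quasi-split group $M'$ separate the points of $SI(M')$. If $\bM'$ is an elliptic datum for $M$ and $\sigma$ is such a character, then $\varphi\mapsto\sigma(\varphi^{\bM'})$ is a virtual character of $M$.

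\item \emph{Howe's conjecture} \cite{Clozel}. Let $J\subset M$ be a compact open subgroup and let $X\subset M$ be compact. The orbital integrals of $J$-bi-invariant functions, restricted to the conjugates of $X$, form a finite-dimensional space.
\end{enumerate}

Each element of $M_{cz}$ stabilises a facet of the reduced building. So each set $M_{cz}\cap H_M^{-1}(\mu)$ lies in the conjugates of a compact set. Since $H_M(Z_M)$ has finite index in $\Lambda_M$, (E5) shows that the orbital integrals of $J$-bi-invariant functions, restricted to $M_{cz}$, form a finitely generated $\C[Z_M]$-module.

Let $u:\HH_*(A)\to SI^*(G')$ be a graded linear map. For each Levi subgroup $L\subset G'$, write $u_L(c)=u(c)_L\in SI(L)\otimes\ext^*\fa_L$.

\begin{definition}\label{admissible_definition}
The map $u$ is \emph{admissible} if the following hold for every $L$.
\begin{enumerate}[label={\rm(\alph*)}]
\item For each stable tempered virtual character $\sigma$ of $L$, there is a lattice $\Lambda\supset\Lambda_L$ such that $(\Theta_\sigma\otimes1)u_L:\HH_*(A)\to\Omega^*(\Lambda)$ is algebraic.
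\item There is a finitely generated $\C[Z_L]$-submodule $V\subset SI(L)$ such that $1_{L_{cz}}u_L$ takes its values in $V\otimes\ext^*\fa_L$.
\end{enumerate}
\end{definition}

The admissible maps form a vector space.

\begin{proposition}\label{admissible_proposition}
A map $u$ is admissible if and only if $u=S\tau$ for an algebraic map $\tau:\HH_*(A)\to\HH_*(G')$.
\end{proposition}

\begin{proof}
Suppose that $u=S\tau$, and let $Q$ be a parabolic subgroup with Levi factor $L$. By \eqref{omega_M_equation} we have $(\Theta_\sigma\otimes1)u_L=\ch_\sigma\pres_Q\tau$, which gives (a). The category $\Proj(A)$ has a generator. Its images under the finitely many functors in $\pres_Q\tau$ are summands of sums of copies of $\Hecke(L)e_J$, for a single compact open subgroup $J$. So the coefficients of $\kappa_L\pres_Q\tau(c)$ are represented by $J$-bi-invariant functions, and (E5) gives (b).

Conversely, let $u$ be admissible, with values in the forms of rank at most $r$. We argue by induction on $r$, the case $r<0$ being trivial. Let $L$ be a Levi subgroup with $\dim\fa_L=r$, and write $Z=Z_L$. Then $u_L$ takes its values in $SI_\cusp(L)\otimes\ext^*\fa_L$. Let $V\subset SI_\cusp(L)$ be the $\C[Z]$-module generated by the homogeneous components of the coefficients of these values. By (b), each homogeneous part $V_\mu$ is finite-dimensional. Let $\mu$ run over representatives for $\Lambda_L/H_L(Z)$. For each $\mu$, choose a basis $\psi_{\mu,i}$ of $V_\mu$, and lifts $\varphi_{\mu,i}\in I_\cusp(L)$ of degree $\mu$.

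We next choose a dual basis. A stable tempered virtual character is a sum of such characters on each of which $Z$ acts by a unitary character, since translation by $Z$ preserves stability. Each summand has a unitary unramified twist on which $Z$ acts trivially. Twisting multiplies the values on $V_\mu$ by a nonzero constant. By (E4), therefore, there are stable tempered virtual characters $\sigma_{\mu,i}$, invariant under $Z$, such that $\sigma_{\mu,i}(\psi_{\mu,k})$ is $1$ for $i=k$ and $0$ otherwise.

Take a lattice $\Lambda$ large enough for (a) to hold for all of these characters, and put
\[ \tau_L=\sum_{\mu,i}j_{\varphi_{\mu,i}}\circ(\Theta_{\sigma_{\mu,i}}\otimes1)\,u_L\ :\ \HH_*(A)\to\HH_*(L), \]
with $j$ as in Lemma \ref{torus_lemma}. This map is algebraic. Each value of $u_L$ is a sum of terms $z\psi_{\nu,k}\otimes\xi$. The map $\Theta_{\sigma_{\mu,i}}\otimes1$ sends such a term to
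\[ \sigma_{\mu,i}(\psi_{\nu,k})\,[\nu+H_L(z)]\otimes\xi. \]
By Lemma \ref{torus_lemma}, only $(\mu,i)=(\nu,k)$ contributes to the orbital integrals, and its contribution is $z\varphi_{\nu,k}\otimes\xi$. So $O(\tau_Lc)$ vanishes off the elliptic set of $L$, and $S(\tau_Lc)=u_L(c)$.

Now let $\tau_0=\sum_L|W(L)|^{-1}\pind_Q\tau_L$, summing over the classes of Levi subgroups with $\dim\fa_L=r$. Since $u_L(c)$ is $W(L)$-invariant, Lemma \ref{induction_lemma} shows that $u-S\tau_0$ takes its values in the forms of rank at most $r-1$. It is admissible by the first paragraph, so the inductive hypothesis applies to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{functor_theorem}]
We check that $t$ is admissible. If $L=M'$ is irrelevant then $t_L=0$. Otherwise, let $M$ be as in (E2), and let $P$ be a parabolic subgroup with Levi factor $M$. Equations \eqref{omega_M_equation} and \eqref{commute_equation} give
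\[ t_L(c)=(\kappa_M\pres_Pc)^{\bM'}. \]
Let $\sigma$ be a stable tempered virtual character of $L$, and let $\pi$ be its transfer to $M$, given by (E4). Transfer preserves the grading by $\fa_M=\fa_L$. We therefore have the character identity
\[ (\Theta_\sigma\otimes1)\,t_L=\ch_\pi\pres_P \]
as maps into $\Omega^*(\Lambda_M+\Lambda_L)$. This proves (a).

As in the proof of Proposition \ref{admissible_proposition}, the coefficients of $1_{M_{cz}}\kappa_M\pres_Pc$ lie in a finitely generated $\C[Z_M]$-module, independent of $c$. Transfer intertwines $1_{M_{cz}}$ with $1_{L_{cz}}$. It commutes with translation by $Z_M=Z_L$ up to a character, because $\Delta(z\delta,z\gamma)/\Delta(\delta,\gamma)$ is a character of $z$ \cite[Lemma 4.4.A]{LS}. This proves (b).
\end{proof}

\subsection*{Uniqueness, and the fundamental lemma}

\begin{proposition}\label{rigidity_proposition}
Let $R$ be either a commutative unital algebra or a Bernstein component of $\Hecke(G)$. Let $\tau:\HH_*(R)\to\HH_*(G')$ be algebraic. If $S\tau$ vanishes in degree zero, then it vanishes in all degrees.
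\end{proposition}

\begin{proof}
Corollary \ref{span_corollary} reduces the second case to the first, so let $R$ be commutative. By (E4) it suffices to show that $\ch_\sigma\pres_Q\tau=0$ for every parabolic subgroup $Q=LN$ of $G'$ and every stable virtual character $\sigma$ of $L$. This is an algebraic map $\HH_*(R)\to\Omega^*(\Lambda_L)$ that vanishes in degree zero.

Let $E$ be an algebraic closure of the fraction field of $\C[\Lambda_L]$. The space $\Omega^*(\Lambda_L)$ embeds in $\HH_*(E)=\Omega^*_{E/\C}$, so we may compose with this embedding. A functor $\Proj(R)\to\Proj(E)$ is given by a homomorphism from $R$ to a matrix algebra over $E$. Since $R$ is commutative, we may take the matrices to be upper triangular. Only the diagonal entries then contribute to the generalised trace. Our map is therefore a finite sum $\sum_ia_i\HH_*(\chi_i)$, where $a_i\in\C$ and the $\chi_i:R\to E$ are distinct homomorphisms. In degree zero this gives $\sum_ia_i\chi_i=0$. Distinct homomorphisms to a field are linearly independent, so every $a_i$ is zero.
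\end{proof}

Together with Theorem \ref{functor_theorem}, this shows that the matching condition \eqref{intro_equation} is forced by the one in degree zero.

\begin{corollary}\label{unique_corollary}
If an algebraic map $\tau:\HH_*(A)\to\HH_*(G')$ gives the Langlands--Shelstad transfer in degree zero, then $S\tau=t$ in all degrees.\hfill\qed
\end{corollary}

Finally, suppose that $G$, $\bG'$ and the $L$-embedding are unramified. Let $K\subset G$ and $K'\subset G'$ be hyperspecial subgroups. The Satake isomorphisms give a homomorphism of spherical Hecke algebras $\beta:\Hecke(G,K)\to\Hecke(G',K')$. With the normalisation of $\Delta$ determined by $K$, the fundamental lemma says that $S(\beta f)=t(f)$ for every $f\in\Hecke(G,K)$ \cite{Hales,W97,W06,Ngo}.

\begin{corollary}\label{FL_corollary}
For every $n\geq0$ and every $c\in\HH_n(\Hecke(G,K))$, one has
\[ S_\delta(\beta_*c)=\sum_\gamma\Delta(\delta,\gamma)\,O_\gamma(c) \]
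for all strongly $G$-regular $\delta\in G'$.
\end{corollary}

\begin{proof}
The commutative algebra $R=\Hecke(G,K)$ lies in a single Bernstein component $A$. Let $\iota:R\to A$ be the inclusion, and let $\tau$ be as in Theorem \ref{functor_theorem}. The map $\beta_*-\tau\iota_*:\HH_*(R)\to\HH_*(G')$ is algebraic, and its composition with $S$ vanishes in degree zero. By Proposition \ref{rigidity_proposition}, $S\beta_*=S\tau\iota_*=t\iota_*$.
\end{proof}

\end{document}
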